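\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Schatten class self-commutators]{Schatten Class Self-Commutators of Composition Operators on $H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz showed that a composition operator with a sufficiently regular symbol is non-trivially essentially normal exactly when the symbol has a finite angular derivative at a single point, fixes that point, and has derivative $1$ there. We prove that this condition is necessary for \emph{every} analytic self-map of the disk once the self-commutator is Hilbert--Schmidt, and that this fails for each Schatten class $S_p$ with $p>2$. For symbols analytic on the closed disk we find the exact order of the singular values of the self-commutator.
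\end{abstract}
\maketitle

\section{Introduction}

Each analytic self-map $\p$ of the unit disk $\D$ defines a bounded operator $C_\p f=f\circ\p$ on $H^2$. We call $C_\p$ \emph{non-trivial} if it is neither compact nor normal, and ask how small its self-commutator $[C_\p^*,C_\p]$ can then be. After work of Zorboska \cite{Z}, compactness of the self-commutator (essential normality) was settled for linear fractional symbols by Bourdon--Levi--Narayan--Shapiro \cite{BLNS}. Further examples were found by G\"ul \cite{G}. Let $F(\p)$ be the set of points of $\T$ at which $\p$ has a finite angular derivative. Katz \cite{K} proved that for $\p$ in the class $\mathcal S$ of Kriete--Moorhouse \cite{KM}, a non-trivial $C_\p$ is essentially normal if and only if
\begin{equation}\tag{K}
F(\p)=\{\zeta\},\qquad \p(\zeta)=\zeta,\qquad \p'(\zeta)=1\qquad\text{for some }\zeta\in\T.
\end{equation}
Maps in $\mathcal S$ have finitely many significant contact points, with a finite order of contact and a Taylor expansion to that order at each.

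In this paper we determine for which Schatten classes the necessity of (K) survives when all regularity is dropped. The implication
\[
C_\p\text{ non-trivial and }[C_\p^*,C_\p]\in S_p\quad\Longrightarrow\quad\text{(K)}
\]
\emph{holds for all analytic self-maps of $\D$ if and only if $p\le2$.} More precisely, (K) follows if the singular values of the self-commutator are $O(k^{-1/2})$ (Theorem \ref{main}). Each of its three clauses can fail if they are only $O(k^{-1/2}\log^9k)$ (Theorem \ref{sharp}).

We also sharpen the sufficiency of (K). For $\p$ analytic on $\overline\D$ with order of contact $n$, the self-commutator lies in $S_p$ exactly for $p>(n-1)/2$ if $n=2$ or $\p''(\zeta)=0$, and exactly for $p>n-1$ otherwise (Theorem \ref{analytic}). In particular the converse of Theorem \ref{main} is false. We do not obtain a necessary and sufficient $S_p$ criterion for arbitrary symbols.

The main theorem combines two tools, developed in Sections 3 and 4. The first bounds an angular derivative by the size of the set where the map contracts or fails to be injective. It is in the spirit of the area condition of Rodin--Warschawski \cite{RW} and of the distortion criterion of Ivrii--Urba\'nski \cite{IU} and Gumenyuk--Kourou--Moucha--Roth \cite{GKMR}. The idea of controlling the curvature of the image of a geodesic is taken from \cite{IU}. The second tool compares a nearly normal operator with its $m$th power outside $O(m^2)$ dimensions. Theorem \ref{analytic} follows Katz's comparison of $\p\circ\sigma$ with $\sigma\circ\p$ through a local form of the adjoint formula of \cite{BS}. Its lower bound uses interpolating sequences as in \cite{QS,BGS}.

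\section{Preliminaries}

\subsection{Notation}
Throughout, $T=C_\p$, $D=T^*T-TT^*$, and $\p_m$ is the $m$th iterate of $\p$. We write $s_k(A)$ for singular values, $\|A\|_2$ for the Hilbert--Schmidt norm, and
\[
\|A\|_{2,\infty}=\sup_k k^{-1/2}\bigl(s_1(A)+\dots+s_k(A)\bigr)\le\|A\|_2 .
\]
This norm is finite exactly when $s_k(A)=O(k^{-1/2})$. The reproducing kernels of $H^2$ are $K_z$, and $k_z=K_z/\|K_z\|$. Integrals over $\T$ with no differential are taken in normalized arc length.

We use the hyperbolic distance $d$ of curvature $-1$, with balls $B(w,r)$ and area $\lambda$. The hyperbolic distortion $\psi^\#(z)=(1-|z|^2)|\psi'(z)|/(1-|\psi(z)|^2)$ of a self-map $\psi$ is conformally invariant, so it also makes sense in the upper half-plane $\HH$. For $w=x+iy\in\HH$ we have $d\lambda=y^{-2}dx\,dy$, and we put
\[
d\nu=\frac{dx\,dy}{1+|w|^2}\le d\lambda .
\]

\subsection{Angular Derivatives and Clark Measures}
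Let
\[
a(z)=\|T^*k_z\|^2=\frac{1-|z|^2}{1-|\p(z)|^2},\qquad \alpha(\xi)=\limsup_{z\to\xi}a(z)\quad(\xi\in\T).
\]
The function $\alpha$ is upper semicontinuous. By the Julia--Carath\'eodory theorem it is the non-tangential limit of $a$, equals $1/|\p'|$ on $F(\p)$, and vanishes elsewhere. For $\xi\in F(\p)$, the curve $\p(r\xi)$ tends non-tangentially to $\p(\xi)\in\T$. The spectral radius $r(T)$ is $1$ unless $\p$ has a boundary fixed point with derivative less than $1$. The operator $T$ is normal exactly when $\p(z)=cz$. See \cite{CMc} for these facts.

Let $\PP_\xi(z)=(1-|z|^2)/|\xi-z|^2$. The Clark measure $\mu_\xi$ is the measure with Poisson integral $\PP_\xi\circ\p$. Its absolutely continuous part has density $\mathbf 1_{\{|\p|<1\}}\PP_\xi\circ\p$, and its singular part $\mu^s_\xi$ is carried by $\{\p=\xi\}$. The operator $T$ is compact if and only if every $\mu_\xi^s$ vanishes \cite{CM}.

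\subsection{Passing to the Half-Plane}\label{half}
Fix $\xi\in F(\p)$ and identify $z\in\D$ with $w=\tau_\xi(z)=i(\xi+z)/(\xi-z)\in\HH$. Then $y=\PP_\xi(z)$ and $|w+i|=2/|\xi-z|$. With $\beta=\alpha(\xi)$, the map $\Phi=\tau_{\p(\xi)}\circ\p\circ\tau_\xi^{-1}$ has the Nevanlinna representation
\[
\Phi(w)=\beta\Bigl(w+c+\int_\R\Bigl(\frac1{t-w}-\frac t{1+t^2}\Bigr)d\mu(t)\Bigr),\qquad\int\frac{d\mu(t)}{1+t^2}<\infty ,
\]
where $c\in\R$ and $\mu\ge0$. Put
\[
q(w)=\int\frac{d\mu(t)}{|t-w|^2},\qquad U(w)=\int\frac{2y^2\,d\mu(t)}{|t-w|^4},\qquad \Omega_N=\{q\le\tfrac12,\ U\le\tfrac1N\}.
\]
Since $\im\Phi=\beta y(1+q)$ and $\re\Phi'=\beta(1+q-U)$, we have
\begin{equation}\label{aq}
\p^\#\ge1-U,\qquad a=\frac{|\Phi(w)+i|^2}{\beta(1+q)|w+i|^2}=\frac{|\xi-z|^2}{\beta(1+q)|\p(\xi)-\p(z)|^2}.
\end{equation}
On $\{q\le1/2\}$, Cauchy--Schwarz gives $|\Phi(w)-\Phi(w')|\ge\frac\beta2|w-w'|$. Fixing $w'$ and using $|\Phi+i|\ge1$, we also get $|w+i|\le C|\Phi(w)+i|$ there. Hence for some $a_0>0$,
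\begin{equation}\label{good}
a(w)\ge a_0,\qquad \sinh\tfrac12d(\Phi(w),\Phi(w'))\ge\tfrac13\sinh\tfrac12d(w,w')\qquad\text{on }\{q\le\tfrac12\}.
\end{equation}

\section{Hyperbolic Distortion}

\subsection{The Region of Small Distortion}

\begin{lem}\label{region}
We have $\nu(\HH\setminus\Omega_N)=o(N)$ as $N\to\infty$.
\end{lem}
\begin{proof}
We first show that for a finite measure $\mu$ the Euclidean area of $\{q>\eta\}$ is at most $C\|\mu\|/\eta$. Let $E_\delta$ be the set of pairs $(x,r)$ with $\mu(x-r,x+r)>\delta r^2$. The Vitali lemma gives pairs $(x_i,r_i)\in E_\delta$ with disjoint intervals such that the rectangles $(x_i-3r_i,x_i+3r_i)\times(0,2r_i]$ cover $E_\delta$. So $E_\delta$ has area at most $12\|\mu\|/\delta$. Now
\[
q(w)\le4\sum_{k\ge0}\frac{\mu(x-2^ky,x+2^ky)}{(2^ky)^2}.
\]
Thus $q(w)>\eta$ implies $(x,2^ky)\in E_{c\eta2^{-k/2}}$ for some $k$. Summing the resulting areas $C2^{-k/2}\|\mu\|/\eta$ proves the claim.

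For the given $\mu$ and $j\ge0$, let
\[
A_j=\{w\in\HH:2^j\le|w|<2^{j+1}\},\qquad \eps_j=\int\frac{4^j\,d\mu(t)}{(4^j+t^2)^2}.
\]
Then $\nu(A_j)\le C$ and $\sum\eps_j<\infty$. The restriction of $\mu$ to $|t|\le2^{j+2}$ has mass at most $C4^j\eps_j$. If $q_j$ is its contribution to $q$, then on $A_j$
\[
q\le q_j+Cq(2^ji),\qquad U\le2q_j+C\eps_j .
\]
Since $q(2^ji)\to0$, there is $j_0$ such that $A_j\setminus\Omega_N\subset\{q_j>1/(4N)\}$ whenever $j\ge j_0$ and $2CN\eps_j\le1$. Consequently $\nu(A_j\setminus\Omega_N)\le C'\min(1,N\eps_j)$ for all $j\ge j_0$. Divide by $N$, sum over $j$, and use dominated convergence.
\end{proof}

\subsection{A Bound for the Angular Derivative}
The integral of $1-\psi^\#$ along a radius does not by itself bound the angular derivative; see \cite[Section 2]{GKMR}. This is the reason for hypothesis (ii) below.

\begin{prop}\label{dist}
Let $\Psi\colon\HH\to\HH$ be analytic, with $\beta_\Psi=\lim_{y\to\infty}\im\Psi(iy)/y>0$. Let $R>0$ and let $\B\subset\HH$ be measurable. Suppose that
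\begin{enumerate}
\item[(i)] $\Psi^\#>1/4$ outside $\B$;
\item[(ii)] $\Psi(w)\ne\Psi(w')$ whenever $w,w'\notin\B$ and $d(w,w')\ge R$.
\end{enumerate}
Then $\log(\im\Psi(i)/\beta_\Psi)\le C_R(1+\nu(\B))$, where $C_R$ depends only on $R$.
\end{prop}
\begin{proof}
For $t\ge0$ write
\[
\Psi(ie^t)=X(t)+ie^{Y(t)},\qquad A(t)=e^{t-Y(t)}\Psi'(ie^t),\qquad h=1-|A|^2.
\]
Then $|A(t)|=\Psi^\#(ie^t)$, $Y'=\re A$ and $X'=-e^Y\im A$. The quantity to be bounded is $\int_0^\infty(1-\re A)\,dt$. We have
\begin{equation}\label{ode}
|A'-iA\im A|\le h .
\end{equation}
To see this, normalize by affine maps so that $t=0$ and $\Psi(i)=i$, and conjugate $\Psi$ by $(w-i)/(w+i)$. The resulting self-map of $\D$ is $Az+c_2z^2+\cdots$ with $c_2=A+i\Psi''(i)-A^2=A'-iA\im A$. The Schwarz--Pick lemma gives $|c_2|\le1-|A|^2$. Applied along all geodesics, \eqref{ode} also shows that $\Psi^\#$ is $1$-Lipschitz.

\emph{Step 1: distortion.} Let
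\[
G(w)=\int_\B\cosh^{-4}\bigl(\tfrac12d(w,w')\bigr)\,d\lambda(w')=\int_\B\frac{16y^2y'^2}{|w-\overline{w'}|^4}\,d\lambda(w').
\]
The operator $\Delta_h=y^2\Delta$ multiplies this kernel by $4\tanh^2(d/2)-2$, so $\Delta_hG\le2G$. Also $G(w)\le e^{2d(w,w')}G(w')$, and direct integration gives $\int_0^\infty G(ie^t)\,dt\le8\nu(\B)$.

If $\Psi^\#(w)\le1/8$, then $B(w,1/8)\subset\B$ by (i), so $C_1G(w)\ge63$ with an absolute constant $C_1$. On $O=\{\Psi^\#>1/8\}$ we have $\Delta_h\log\Psi^\#=(\Psi^\#)^2-1$. Hence $v=(\Psi^\#)^{-2}-1$ satisfies $\Delta_hv\ge2v$ and $v\le63$ on $O$. The function $\cosh d(\cdot,i)$ satisfies $\Delta_hf=2f$. Therefore, for $\eps>0$, the function $v-C_1G-\eps\cosh d(\cdot,i)$ has no positive maximum in $O$. It is negative on $\partial O\cap\HH$ and far from $i$, so it is nowhere positive. Letting $\eps\to0$ gives
\begin{equation}\label{comp}
1-(\Psi^\#)^2\le C_1G\ \text{ on }\HH,\qquad\int_0^\infty h\,dt\le8C_1\nu(\B).
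\end{equation}

\emph{Step 2: sideways motion.} The function $f(\zeta)=|\zeta||\arg\zeta|$, with $|\arg\zeta|\le\pi$, is $4$-Lipschitz. So \eqref{ode} gives $(f\circ A)'\ge|A||\im A|-4h\ge|\im A|-5h$ almost everywhere, and
\begin{equation}\label{side}
\int_0^\infty|\im A|\,dt\le\pi+40C_1\nu(\B).
\end{equation}
Outside $Z=\{t:Y'(t)<-1/2\}$ we have $1-\re A\le2(h+|\im A|)$. It remains to bound the length $|Z|$.

\emph{Step 3: downward motion.} Since $Y\to\infty$, each $t\in Z$ has a first return time $t^*>t$ with $Y(t^*)=Y(t)$. We have $Y<Y(t)$ on $(t,t^*)$, and $t\mapsto t^*$ is injective. Let $E=\{t\ge0:G(ie^t)>\delta\}$, with $\delta>0$ to be chosen in terms of $R$. Then $|E|\le8\nu(\B)/\delta$.

Let $Z_1$ be the set of $t\in Z$ with $t^*\in E$. On $Z_1$ the function $Y$ takes each value at most as often as it does on $E$. The area formula gives $|Z_1|\le2\int_{Z_1}|Y'|\le2\int_E|Y'|\le2|E|$.

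Let $Z_2$ be the set of $t\in Z$ with $|X(t^*)-X(t)|>e^{Y(t)}$. For such $t$,
\[
1\le\int_t^{t^*}|\im A(s)|\,e^{Y(s)-Y(t)}\,ds .
\]
For fixed $s$, the function $Y$ is injective on $\{t\in Z:t<s<t^*\}$ and exceeds $Y(s)$ there. Integrating the last inequality against $|Y'(t)|\,dt$ therefore gives $|Z_2|\le2\int_0^\infty|\im A|$.

Finally we show that $Z\subset E\cup Z_1\cup Z_2$ for small $\delta$. Suppose that $t\in Z$ lies in none of these sets. By \eqref{ode} and \eqref{comp}, $Y''\le h\le C_1e^{2R+8}\delta$ on $[t,t+R+4]$. So $Y$ decreases there, and $t^*>t+R+4$. The points $\Psi(ie^t)$ and $\Psi(ie^{t^*})$ are at distance at most $1$, and $h\le C_1\delta$ at both $t$ and $t^*$. By normal families and Hurwitz's theorem, $\Psi(B(w,2))\supset B(\Psi(w),3/2)$ whenever $1-\Psi^\#(w)$ is below an absolute constant. So every point of $B(\Psi(ie^t),1/2)$ has a preimage in each of $B(ie^t,2)$ and $B(ie^{t^*},2)$. By (ii), one of the two preimages lies in $\B$. Since $\Psi$ does not increase hyperbolic area, $G(ie^t)+G(ie^{t^*})$ is at least a positive absolute constant. For small $\delta$ this contradicts $t,t^*\notin E$. Together with \eqref{side}, this bounds $|Z|$ as required.
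\end{proof}

\section{Nearly Normal Operators and Model Spaces}

\subsection{Comparing an Operator with its Powers}

\begin{prop}\label{powers}
Let $A$ be a bounded operator with $\kappa=\|A^*A-AA^*\|_{2,\infty}<\infty$. Let $t>t'>0$ and $m\ge1$. There is an orthogonal projection $\Pi$ of rank at most $m^2\kappa^2/(t-t')^2$ such that for all $f$
\begin{equation}\label{pow}
\|Af\|\le\sqrt t\,\|f\|+\|A\|\,\|\Pi f\|+\|A\|\,t'^{-m/2}\|A^mf\| .
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal N$ be the spectral subspace of $A^{*m}A^m$ for $[0,t'^m)$. Compress $A^*A$ to $\mathcal N$, and let $\Pi$ project onto the spectral subspace of this compression for $[t,\infty)$. Splitting $f$ along $\mathcal N\ominus\operatorname{ran}\Pi$, $\operatorname{ran}\Pi$ and $\mathcal N^\perp$ gives \eqref{pow}.

Let $V_0\subset\operatorname{ran}\Pi$ have finite dimension $n$. For a subspace $V$ of dimension at most $n$, let $e(V)\in\R^n$ list the eigenvalues of the compression of $A^*A$ to $V$, in decreasing order and padded with zeros. Let $V^+$ be spanned by the eigenvectors with eigenvalue greater than $t'$. Put $V_{i+1}=AV_i^+$ and
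\[
g(x)=\min\bigl((t-x)_+,\,t-t'\bigr).
\]
The function $g$ is non-increasing, $1$-Lipschitz, and constant on $[0,t']$. Applying it entrywise, we have $g(e(V^+))=g(e(V))$ and $g(e(V_0))=0$.

The compression of $AA^*$ to $V_{i+1}$ dominates that of $AP_{V_i^+}A^*$, whose eigenvalue list is $e(V_i^+)$. By Lidskii's theorem \cite[Section III.4]{B}, the eigenvalue lists of the compressions of $AA^*$ and $A^*A$ to $V_{i+1}$ differ by at most $\kappa$ in the norm $\|\cdot\|_{2,\infty}$. Hence
\[
\|g(e(V_{i+1}))\|_{2,\infty}\le\|g(e(V_i))\|_{2,\infty}+\kappa .
\]
A non-zero vector of $V_{m-1}^+$ would equal $A^{m-1}f$ with $A^if\in V_i^+$ for $0\le i<m$. Then $\|A^mf\|^2\ge t'^m\|f\|^2$, contrary to $f\in\mathcal N$. So every entry of $g(e(V_{m-1}))$ equals $t-t'$, and $\sqrt n\,(t-t')\le m\kappa$.
\end{proof}

By Minkowski's inequality, \eqref{pow} remains true when $f$ is replaced by a finite rank operator and vector norms by Hilbert--Schmidt norms.

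\subsection{Model Spaces of a Single Point}
Let $N$ be a positive multiple of $8$, and let $b_w(z)=(z-w)/(1-\bar wz)$ for $w\in\D$. Let $P_w$ project onto $\M_w=H^2\ominus b_w^NH^2$, which has the orthonormal basis $b_w^jk_w$, $0\le j<N$. The unitary weighted composition operators induced by automorphisms of $\D$ permute these spaces.

\begin{lem}\label{count}
For each $c>0$ there is $C$, independent of $N$, such that
\begin{enumerate}
\item[(i)] $\|P_wP_{w'}\|_2\le c\sqrt N$ whenever $d(w,w')\ge C$;
\item[(ii)] $\lambda\{w:\|\Pi P_w\|_2\ge c\sqrt N\}\le C\rank\Pi/N$ for every orthogonal projection $\Pi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Theta$ be inner, let $Q$ project onto $H^2\ominus\Theta H^2$, and let $r^2=1-1/N$. Then
\[
\|QP_0\|_2^2\le e\sum_{j\ge0}r^{2j}\|Qz^j\|^2=e\int_{\T}\|QK_{r\zeta}\|^2=eN\int_{\T}\bigl(1-|\Theta(r\zeta)|^2\bigr).
\]
For (i) we may assume $w'=0<w<1$. With $\Theta=b_w^N$, the last integrand is at most $\min(1,4(1-w^2)/|1-\zeta|^2)$, whose integral tends to $0$ as $w\to1$.

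For (ii) take $\Theta=e^{i\eta N\tau_1}$. The integrand is now at most $\min(1,8\eta/|1-\zeta|^2)$, so we can fix $\eta=\eta(c)>0$ with $\|QP_0\|_2\le c\sqrt N/2$. Identify $H^2$ with $L^2(0,\infty)$ through $\tau_1$ and the Paley--Wiener theorem. Then $Q$ is restriction to $(0,\eta N)$. For $\tau_1(w)=x+iy$ we have $P_w=W_wP_0W_w^*$, where $W_wf(s)=\sqrt y\,e^{-ixs}f(ys)$. Plancherel's theorem gives Calder\'on's identity
\[
\int|\langle g,W_wf\rangle|^2\,d\lambda(w)=2\pi\|g\|^2\int_0^\infty|f(s)|^2\,\frac{ds}s .
\]
Summing over orthonormal bases, we get $\int\|\Pi W_w(I-Q)P_0\|_2^2\,d\lambda\le2\pi\rank\Pi/\eta$. On the set in (ii) this integrand is at least $c^2N/4$.
\end{proof}

\begin{lem}\label{model}
Let $\psi$ be an analytic self-map of $\D$.
\begin{enumerate}
\item[(i)] $C_\psi^*$ maps $\M_w$ into $\M_{\psi(w)}$. In the above bases its matrix is triangular, with diagonal entries of modulus $\|C_\psi^*k_w\|\,\psi^\#(w)^j$, $0\le j<N$.
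\item[(ii)] If $\psi^\#(w)\le1/4$, then $\|C_\psi^*f\|\le N2^{-N/4}\|C_\psi\|\|f\|$ on a subspace of $\M_w$ of dimension at least $N/4$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $b_{\psi(w)}\circ\psi=\chi\circ b_w$, so that $\chi(0)=0$ and $|\chi'(0)|=\psi^\#(w)$. Then $C_\psi$ maps $b_{\psi(w)}^jH^2$ into $b_w^jH^2$. Dividing $C_\psi(b_{\psi(w)}^jk_{\psi(w)})$ by $b_w^j$ and pairing with $k_w$ gives the diagonal entries. This proves (i).

In (ii), the Schwarz--Pick lemma gives $|\chi|\le1/8$ on $|z|=1/4$. So the first $N$ Taylor coefficients of $\chi^{3N/4}$ have modulus at most $8^{-3N/4}4^N=2^{-N/4}$. Thus, with $B=b_{\psi(w)}^{3N/4}$, the function $B\circ\psi$ is within $N2^{-N/4}$ of $b_w^NH^\infty$. The $f\in\M_w$ with $C_\psi^*f\in BH^2$ form a subspace of dimension at least $N/4$. For such $f$,
\[
\|C_\psi^*f\|=\sup_{\|g\|=1}|\langle f,(B\circ\psi)\,C_\psi g\rangle|\le N2^{-N/4}\|C_\psi\|\|f\|.\qedhere
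\]
\end{proof}

\section{Essential Normality for Arbitrary Symbols}

\subsection{Compact Self-Commutators}
For $\p\in\mathcal S$, Katz \cite{K} showed that essential normality forces $\p(F(\p))=F(\p)$. We need this, and a little more, for all symbols. The first step of the proof is the computation of Cima--Matheson \cite{CM}.

\begin{prop}\label{perm}
If $D$ is compact and $T$ is not, then $F(\p)\ne\emptyset$, $\p(F(\p))=F(\p)$, and $\alpha\circ\p=\alpha$ on $F(\p)$.
\end{prop}
\begin{proof}
Fix $\xi\in\T$, write $e_r=k_{r\xi}$, and let $r\to1$. We have
\[
|e_r(z)|^2=\PP_\xi(rz)-\frac{1-|z|^2}{|\xi/r-z|^2}.
\]
The last quotient vanishes on $\T$ and increases to $\PP_\xi$ in $\D$. Hence $|Te_r|^2\to\mu_\xi^s$ weak-$*$ on $\T$. Since $\langle De_r,e_r\rangle\to0$, we get $\|\mu_\xi^s\|=\alpha(\xi)$ for every $\xi$. In particular $F(\p)\neq\emptyset$.

Next, if $f_r\to0$ weakly in $H^2$ and $|f_r|^2\to\rho$ weak-$*$ on $\T$, then
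\begin{equation}\label{fatou}
\limsup\|Tf_r\|^2\le\int\alpha\,d\rho .
\end{equation}
Indeed, let $u_r$ be the Poisson integral of $|f_r|^2$. Then $u_r-|f_r|^2$ is non-negative in $\D$ and tends pointwise to $\int\PP_\eta\,d\rho(\eta)$. Moreover
\[
\|Tf_r\|^2+\int_{\{|\p|<1\}}(u_r-|f_r|^2)\circ\p\le u_r(\p(0)).
\]
Fatou's lemma and Fubini's theorem bound the upper limit by $\int\|\mu^s_\eta\|\,d\rho(\eta)$, which is \eqref{fatou}.

Let $Y=M_\p^*T-TM_z^*$, where $M$ denotes multiplication on $H^2$. Then $Yz^{j+1}$ is the projection of $(|\p|^2-1)\p^j$ onto $H^2$, so $Y$ is Hilbert--Schmidt. Therefore $[T^*T,M_z]=Y^*T$ is compact.

Now let $\xi\in F(\p)$ and $H=\alpha(\xi)I-T^*T$. Consider the bounded families $(f_r)$ with $\|(z-\xi)f_r\|\to0$. They are weakly null and form a linear space, which contains $(e_r)$ and is invariant under $H$. By \eqref{fatou}, applied along subsequences, they satisfy $\liminf\langle Hf_r,f_r\rangle\ge0$. Since $\langle He_r,e_r\rangle\to0$, the choice $f_r=e_r-\eps He_r$ with small $\eps>0$ shows that $\|He_r\|\to0$. Thus $\|T^*Te_r\|\to\alpha(\xi)$.

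As $D$ is compact, $\|T^{*2}e_r\|$ and $\|T^2e_r\|$ also tend to $\alpha(\xi)$. The first limit says that $a(r\xi)\,a(\p(r\xi))\to\alpha(\xi)^2$, so $\alpha(\p(\xi))=\alpha(\xi)$. The second, combined with \eqref{fatou} for $f_r=Te_r$, gives $\int\alpha\,d\mu_\xi^s>0$. Hence some point of $F(\p)$ is mapped to $\xi$.
\end{proof}

\subsection{Hilbert--Schmidt Self-Commutators}
In the next two lemmas we assume that $\kappa=\|D\|_{2,\infty}<\infty$. We fix $\xi\in F(\p)$ and use the identification and notation of Section \ref{half}.

\begin{lem}\label{lower}
We have $|\p'(\xi)|\ge1$.
\end{lem}
\begin{proof}
Suppose that $\beta=\alpha(\xi)>1$. Choose $L$ and $1<t'<t<\beta_1<\beta(1-2/L)$. Let $N=8Mm$, where $M$ is a fixed positive integer and $m\to\infty$. Let $\Pi$ be given by Proposition \ref{powers} for $A=T$.

The region $\Sigma_m=\{|x|\le y,\ 1\le y\le t'^{m/2}\}$ has hyperbolic area $m\log t'$, and $d\lambda\le3\,d\nu$ on it. By \eqref{aq}, $(\p^\#)^{2N}\ge1-2/L$ on $\Omega_{LN}$. Also $a\to\beta$ non-tangentially. So by Lemma \ref{region}, $a\,(\p^\#)^{2N}\ge\beta_1$ on all of $\Sigma_m$ except a set of hyperbolic area $o(m)$. At each non-exceptional point $w$, Lemma \ref{model}(i) gives
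\[
\|TP_w\|_2^2=\|T^*P_w\|_2^2+\operatorname{tr}(DP_w)\ge\beta_1N-\kappa\sqrt N .
\]
On the other hand, for $f\in\M_w$,
\[
\|T^mf\|^2\le\|f\|_\infty^2\le N\|k_w\|_\infty^2\|f\|^2\le5Nt'^{m/2}\|f\|^2 .
\]
Thus the last term of \eqref{pow}, applied to $P_w$, tends to zero. For large $m$ we get $\|\Pi P_w\|_2\ge c\sqrt N$ with $c=(\sqrt{\beta_1}-\sqrt t)/(2\|T\|)$. Lemma \ref{count}(ii) now gives $m\log t'-o(m)\le Cm/M$, with $C$ independent of $M$. This is false for large $M$.
\end{proof}

\begin{lem}\label{upper}
We have $|\p'(\xi)|\le r(T)^2$.
\end{lem}
\begin{proof}
Let $w\in\Omega_N$. By \eqref{aq}, \eqref{good} and Lemma \ref{model}(i), the product of the singular values of $T^*|_{\M_w}$ is at least $(a_0/e)^{N/2}$. Each of them is at most $\|T\|$. So there is $\delta>0$, independent of $N$ and $w$, such that $\|T^*f\|\ge\delta\|f\|$ on a subspace $V_w\subset\M_w$ of dimension at least $7N/8$. By \eqref{good} and Lemma \ref{count}(i), we can fix $R$, independent of $N$, such that
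\begin{equation}\label{far}
\|T\|^2\|P_{\p(w)}P_{\p(w')}\|_2\le\tfrac18\delta^2\sqrt N\qquad(w,w'\in\Omega_N,\ d(w,w')\ge R).
\end{equation}
Proposition \ref{powers} for $A=T^*$ gives a constant $C_0$ and, for each $m$, a projection $\Pi$ of rank at most $C_0m^2$ with
\begin{equation}\label{pow2}
\|T^*f\|\le\tfrac\delta{10}\|f\|+\|T\|\|\Pi f\|+C_0^m\|T^{*m}f\| .
\end{equation}
Let $N=8Mm$, with $M$ so large that $N2^{-N/4}C_0^m\|T\|^m\le\delta/10$ for all $m$. Put $\psi=\p_m$ and
\[
\B=(\HH\setminus\Omega_N)\cup\bigl\{w:\|T\|\|\Pi P_w\|_2\ge\tfrac15\delta\sqrt N\bigr\}.
\]
By Proposition \ref{perm} and the chain rule, $\psi$ has angular derivative of modulus $|\p'(\xi)|^m$ at $\xi$. We check the hypotheses of Proposition \ref{dist} for $\Psi=\tau_{\psi(\xi)}\circ\psi\circ\tau_\xi^{-1}$.

Suppose that $w\in\Omega_N$ and $\psi^\#(w)\le1/4$. The subspace in Lemma \ref{model}(ii) meets $V_w$ in dimension at least $N/8$. On the intersection, \eqref{pow2} gives $\|T\|\|\Pi f\|\ge\frac45\delta\|f\|$. Hence $w\in\B$, which proves (i).

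Suppose that $w,w'\in\Omega_N$, $d(w,w')\ge R$ and $\psi(w)=\psi(w')$. The map $(f,g)\mapsto T^{*m}(f+g)$ sends the external direct sum $V_w\oplus V_{w'}$ into $\M_{\psi(w)}$, so its kernel has dimension at least $N/2$. Choose an isometry $(J_1,J_2)$ of $\mathbb C^{N/2}$ into this kernel and let $J=J_1+J_2$. Then $T^{*m}J=0$ and $\|J\|_2^2\le N$. By Lemma \ref{model}(i) and \eqref{far},
\[
\|T^*J\|_2^2\ge\tfrac12\delta^2N-2\sqrt N\,\|T\|^2\|P_{\p(w)}P_{\p(w')}\|_2\ge\tfrac14\delta^2N .
\]
Applying \eqref{pow2} to $J$ gives $\|T\|(\|\Pi P_w\|_2+\|\Pi P_{w'}\|_2)\ge\frac25\delta\sqrt N$. So $w$ or $w'$ lies in $\B$, which proves (ii).

By Lemmas \ref{region} and \ref{count}(ii), $\nu(\B)\le o(m)+Cm/M$ as $m\to\infty$, with $C$ independent of $M$. Moreover $\beta_\Psi=|\p'(\xi)|^{-m}$ and
\[
\im\Psi(i)\ge\tfrac14(1-|\psi(0)|^2)=\tfrac14\|T^{*m}1\|^{-2}\ge\tfrac14\|T^m\|^{-2}.
\]
Proposition \ref{dist} therefore yields $m\log|\p'(\xi)|\le2\log\|T^m\|+o(m)+C'm/M$. Divide by $m$, let $m\to\infty$, and then let $M\to\infty$.
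\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\p$ be any analytic self-map of $\D$ such that $C_\p$ is neither compact nor normal. If $[C_\p^*,C_\p]$ is Hilbert--Schmidt, or more generally has singular values $O(k^{-1/2})$, then $\p$ satisfies \textup{(K)}.
\end{thm}
\begin{proof}
By Proposition \ref{perm}, $F=F(\p)$ is non-empty and $\p(F)=F$. Lemma \ref{lower} shows that $r(T)=1$, so the two lemmas give $|\p'|=1$ on $F$. In particular $F=\{\alpha\ge1\}$ is compact.

If $\p$ were an automorphism, it would have $|\p'|=1$ on $\T$. It would then be a rotation, and $T$ would be normal. So the measure $\mu$ of Section \ref{half} is non-zero for each $\xi\in F$. Let $\eta\in F\setminus\{\xi\}$ and let $z\to\eta$ radially in \eqref{aq}. Since $\beta=1$, $a\to1$ and $\liminf q>0$, we obtain $|\p(\xi)-\p(\eta)|<|\xi-\eta|$. If $F$ had positive diameter, we could apply this to preimages of a pair attaining the diameter and reach a contradiction. Thus $F$ is a single point, which is fixed and has derivative $1$.
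\end{proof}

\section{Singular Values of the Self-Commutator}

\subsection{Construction of Symbols That Violate (K)}

\begin{thm}\label{sharp}
For every $c>0$ there is a univalent self-map $\p$ of $\D$ with $F(\p)=\{1,-1\}$, $\p(\pm1)=\pm1$ and $\p'(1)=c$, such that
\[
s_k([C_\p^*,C_\p])=O(k^{-1/2}\log^9k).
\]
The same estimate holds for a map that fixes $0$, has $F(\p)=\{1,-1\}$, and interchanges $1$ and $-1$. These operators are non-trivial, and their self-commutators lie in $S_p$ for every $p>2$.
\end{thm}
\begin{proof}
Identify $\D$ with the strip $S=\{|\im\zeta|<\pi/2\}$ by $z=\tanh(\zeta/2)$. For $b\in\R$ let
\[
\omega(\zeta)=\frac1{(100+\zeta^2)^{1/2}\log^2(100+\zeta^2)},\qquad\Phi(\zeta)=\zeta+b-\int_0^\zeta\omega .
\]
On $\overline S$, with $t=\re\zeta$, we have $|\omega|<1/2$, $\re\omega(\zeta)\asymp\omega(t)$, and $|\omega'(\zeta)|\le C\omega(t)/(1+|t|)$. Hence $\Phi$ is univalent, $\Phi(\zeta)-\zeta$ is bounded, and $|\im\Phi(\zeta)|\le\pi/2-c'\omega(t)$ for some $c'>0$. The corresponding self-map $\p$ of $\D$ has $F(\p)=\{\pm1\}$, fixes both points, and satisfies $\p'(\pm1)=\exp(\int_0^\infty\omega\mp b)$. When $b=0$ it is odd. Then $C_\p$ commutes with the unitary $C_{-z}$, so $C_{-\p}$ and $C_\p$ have the same self-commutator. It remains to estimate $s_k(D)$.

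The map $f\mapsto f(\tanh(\zeta/2))/\cosh(\zeta/2)$ embeds $H^2$ isometrically in $L^2(\partial S,|d\zeta|/4\pi)$. Extended by zero, $T$ becomes the integral operator with kernel
\[
\K(\zeta,\eta)=u(\zeta)\,h(\Phi(\zeta)-\bar\eta),\qquad h(\zeta)=\frac1{\cosh(\zeta/2)},\qquad u(\zeta)=\frac{\cosh(\Phi(\zeta)/2)}{\cosh(\zeta/2)}.
\]
Here $u$ is bounded and $u'/u=O(1/|t|)$. For $|y|\le\pi-\eps$,
\begin{equation}\label{sech}
|h(x+iy)|\le\frac{Ce^{-|x|/3}}{|x|+\eps},\qquad\Bigl|\frac{h'}h(x+iy)\Bigr|\le\frac C\eps .
\end{equation}
In particular $|\K(\zeta,\eta)|\le C(1+|\zeta|)^2e^{-|\zeta-\eta|/3}$. So $D$ has a Hermitian kernel $\mathcal D$ with
\begin{equation}\label{tail}
|\mathcal D(\eta,\zeta)|\le C(1+|\zeta|)^4e^{-|\zeta-\eta|/4}.
\end{equation}

Fix a real $t$ with $|t|$ large. Put $\ell=\log^2|t|$, $\eps=\omega(t)\asymp1/(|t|\ell)$ and $\rho=1-\eps$. Define $T_t$, with kernel $\K_t$, by replacing $u$ with the constant $u(t)$ and $\Phi$ with $\Phi_t(\zeta)=\Phi(t)+\rho(\zeta-t)$. The squared norm of a function $f$ in the image of $H^2$ is a constant times $\int|\hat f(x)|^2\cosh(\pi x)\,dx$, where $\hat f$ is the Fourier transform of $f|_\R$. It follows that $T_t^*T_t$ and $T_tT_t^*$ are the Fourier multipliers $v(x)$ and $v(x/\rho)$, where
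\[
v(x)=u(t)^2\,\frac{\cosh(\pi\rho x)}{\rho\cosh(\pi x)},\qquad|v'(x)|\le C\eps e^{-\pi\eps|x|}.
\]
Thus the $T_t$ are uniformly bounded, and $|v(x)-v(x/\rho)|\le C\eps^2|x|e^{-\pi\eps|x|}$. By Plancherel's theorem, the columns of the kernel of $[T_t^*,T_t]$ have $L^2$ norm $O(\eps^{1/2})$.

We now compare $T$ with $T_t$. Let $I_j=\{\zeta\in\partial S:|\re\zeta-t|\le j\ell\}$ and $\delta=\ell^2/|t|$. On $I_2$ we have $|\Phi-\Phi_t|\le C\eps\delta$ and $|u/u(t)-1|\le C\delta$. So \eqref{sech} gives
\[
|\K(\zeta,\eta)-\K_t(\zeta,\eta)|\le C\delta|\K_t(\zeta,\eta)|\qquad(\zeta\in I_2).
\]
If one variable lies in $I_j$ and the other outside $I_{j+1}$, for $j=0$ or $1$, then both kernels are $O(|t|^{-9}e^{-|\zeta-\eta|/8})$. The rows and columns of $\K_t$ have $L^1$ norm $O(\ell)$ and $L^2$ norm $O(\eps^{-1/2})$. By Schur's test, $T-T_t$ and its adjoint have norm $O(\delta\ell)$ on $L^2(I_1)$. For $\zeta\in I_0$,
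\[
\mathcal D(\cdot,\zeta)=T^*\K(\cdot,\zeta)-T\,\overline{\K(\zeta,\cdot)} .
\]
On the right, replace first $\K$ by $\K_t$ and then $T$ by $T_t$. By the preceding estimates the total error in $L^2$ is $O(\delta\ell\eps^{-1/2})$. Hence $\|\mathcal D(\cdot,\zeta)\|_{L^2}\le C\ell^{7/2}|t|^{-1/2}$. Using Cauchy--Schwarz on $I_1$ and \eqref{tail} elsewhere, we also get $\|\mathcal D(\cdot,\zeta)\|_{L^1}\le C\ell^4|t|^{-1/2}$.

Let $\chi$ be the indicator of $\{|\re\zeta|>k\}$. The $L^1$ bound and Schur's test give $\|\chi D\chi\|\le Ck^{-1/2}\log^8k$. The $L^2$ bound gives $\|D-\chi D\chi\|_2\le C\log^9k$. Since $s_k(D)\le\|\chi D\chi\|+k^{-1/2}\|D-\chi D\chi\|_2$, the proof is complete.
\end{proof}

\subsection{Symbols Analytic on the Closed Disk}
Let $\p$ be analytic near $\overline\D$ and satisfy (K). Then $|\p|<1$ on $\T\setminus\{\zeta\}$, and $1-|\p(\zeta e^{i\theta})|^2\sim c_1\theta^n$ as $\theta\to0$. Here $c_1>0$, and the even integer $n$ is the order of contact.

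\begin{thm}\label{analytic}
For such $\p$, let $\gamma=2$ if $n=2$ or $\p''(\zeta)=0$, and let $\gamma=1$ otherwise. Then
\[
s_k([C_\p^*,C_\p])\asymp k^{-\gamma/(n-1)} .
\]
In particular $[C_\p^*,C_\p]\in S_p$ if and only if $p>(n-1)/\gamma$.
\end{thm}
\begin{proof}
We may take $\zeta=1$. Let $\p_e(z)=1/\overline{\p(1/\bar z)}$, let $\sigma$ be its local inverse at $1$, and put $g=z\sigma'/\sigma$. Since $\p_e$ preserves the exterior of the disk, $\sigma$ sends points of $\D$ into $\D$. The function
\[
\frac{\p_e(w)}{\p_e(w)-z}-\frac{g(z)\,w}{w-\sigma(z)}
\]
has no pole at $w=\sigma(z)$. So it is bounded and analytic in $z$ for $w\in\T$ and $z$ in a small disk $\Delta$ centered at $1$. Integrating it against $f(w)$ shows that $f\mapsto T^*f-g\cdot f\circ\sigma$ is bounded from $H^2$ to $H^\infty(\Delta)$. Put $\psi_1=\p\circ\sigma$ and $\psi_2=\sigma\circ\p$. After shrinking $\Delta$, we have on $\Delta\cap\D$
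\[
Df=D_0f+Rf,\qquad D_0f=(g-g\circ\p)\,f\circ\psi_2+g\,(f\circ\psi_1-f\circ\psi_2),
\]
where $R\colon H^2\to H^\infty(\Delta)$ is bounded.

Write $x=z-1$ and $\p(z)=z+bx^l+\cdots$ with $b\ne0$. A self-map with $\p(z)=z+O(x^4)$ is the identity \cite{BK}, so $l\in\{2,3\}$. The functions $\p_e-z$ and $\sigma-z$ also vanish to order $l$. Hence $g-1$ vanishes to order $l-1$, and $g-g\circ\p$ to order exactly $2l-2$. On $\T$ we have $\p-\p_e=-\p_e(1-|\p|^2)$. Therefore $l\le n$ and
\begin{equation}\label{psi}
\psi_2(z)-z=\sigma(\p(z))-\sigma(\p_e(z))\sim cx^n,\qquad c\,i^n=-c_1 .
\end{equation}
Finally,
\[
(\psi_1-\psi_2)\circ\p=\p\circ\psi_2-\psi_2\circ\p=bc(l-n)x^{n+l-1}+O(x^{n+l}).
\]
So both of the functions
\begin{equation}\label{two}
g-g\circ\p\qquad\text{and}\qquad(\psi_1-\psi_2)/x^n
\end{equation}
are $O(|x|^\gamma)$. The first has exact order $\gamma$ when $n=2$, and the second when $n>2$.

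\emph{Upper bound.} Let $\Gamma$ be a small arc around $1$. The functions $T^*f$ continue analytically across $\T\setminus\{1\}$ with locally uniform bounds, and $\p(\T\setminus\Gamma)$ is relatively compact in $\D$. Truncating Taylor series therefore shows that $f\mapsto Df|_{\T\setminus\Gamma}$ and $f\mapsto Rf|_\Gamma$ have exponentially decaying singular values.

Partition $\Gamma\setminus\{1\}$ into arcs $I$ with centers $e^{i\theta_I}$ and lengths $|I|\asymp\theta_I^n$, $|I|\le c_1\theta_I^n/100$. At most $Cs^{1-n}$ of them have $|\theta_I|>s$. Let $\Delta_I$ be the disk with center $(1-c_1\theta_I^n)e^{i\theta_I}$ and radius $c_1\theta_I^n/2$. By \eqref{psi} and \eqref{two}, $\psi_1(I)$ and $\psi_2(I)$ lie in the concentric disk with a quarter of that radius. The sum of the arc length measures on the circles $\partial\Delta_I$ is a Carleson measure. So restriction is bounded from $H^2$ to $\bigoplus H^2(\Delta_I)$, with arc length norms.

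The map $D_0\colon H^2(\Delta_I)\to L^2(I)$ sends the $j$th normalized monomial to a function of norm at most $C|\theta_I|^\gamma2^{-j}$. Discard the monomials for which this bound exceeds $t$. Their total number is at most $C\sum_{j\ge0}(2^jt)^{-(n-1)/\gamma}\le C't^{-(n-1)/\gamma}$. On the span of the others, the direct sum of these maps has norm at most $2t$. This proves the upper bound.

\emph{Lower bound.} For large $k$ define $\theta>0$ by $\theta^{1-n}=2k$. Put
\[
z_j=(1-\theta^n)e^{i(\theta+j\theta^n)},\qquad w_j=\psi_2(z_j),\qquad1\le j\le2k .
\]
By \eqref{psi}, $1-|w_j|\asymp\theta^n$ and $|w_i-w_j|\asymp|i-j|\theta^n$. So $(w_j)$ is uniformly separated, with a constant independent of $k$. Given $v,v'\in\mathbb C^{2k}$, there is $f\in H^2$ with
\[
\theta^{n/2}f(w_j)=v_j,\qquad\theta^{3n/2}f'(w_j)=v_j',\qquad\|f\|\le C(\|v\|+\|v'\|).
\]
Indeed, take $f=f_1+Bf_2$, where $B$ is the Blaschke product with zeros $w_j$, and obtain $f_1$ and $f_2$ from the Shapiro--Shields interpolation theorem \cite{SS}. This $f$ can be chosen linearly in $(v,v')$.

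The sampling maps $Ef=(\theta^{n/2}f(z_j))_j$ are uniformly bounded on $H^2$. Taylor's formula gives
\[
(ED_0f)_j=(g-g\circ\p)(z_j)\,v_j+g(z_j)\,\theta^{-n}(\psi_1-\psi_2)(z_j)\,v_j'+r_j .
\]
Here $\|(r_j)\|\le C\theta^{2\gamma}\|f\|$, by Cauchy's estimate on circles of radius $(1-|w_j|)/2$ about $w_j$ and the Carleson embedding theorem. Take $v'=0$ if $n=2$, and $v=0$ if $n>2$. The exact orders in \eqref{two} give $s_{2k}(ED_0)\ge c'\theta^\gamma$. Truncating Taylor series at $1$ gives $s_k(ER)\le C2^{-k}$. Hence $Cs_k(D)\ge c'\theta^\gamma-C2^{-k}$, which is the lower bound.
\end{proof}

\paragraph{Example} Among the maps in Theorem \ref{analytic}, the self-commutator is trace class exactly when $n=2$. It is Hilbert--Schmidt exactly when $n=2$, or $n=4$ and $\p''(\zeta)=0$. Katz's map $\p(z)=(z+1)^2/(z^2-2z+5)$ is of the latter kind, and its self-commutator has $s_k\asymp k^{-2/3}$.

\end{document}
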